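\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bP}{{\bf P}}
\newcommand{\br}{{\bf r}}
\newcommand{\bu}{{\bf u}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cS}{{\cal S}}
\newcommand{\head}[1]{\bigskip\noindent{\large #1}\par\nopagebreak\medskip}

\begin{document}
\thispagestyle{empty}

\begin{center}
{\Large\bf Many Particle Wavefunctions and Renormalization\\[2mm]
in a Noncommutative Field Theory}\\[8mm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 8mm
\begin{quote}
The nonrelativistic scalar field with a quartic Moyal interaction on a
plane is known to be renormalizable in its two particle sector. We prove
that it is renormalizable in every $N$ particle sector, both to all
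orders in the coupling and nonperturbatively, with no counterterm beyond
the two body one. The time evolution, the Green functions and the
$N\!\to\!N$ scattering matrix all converge when the cut-off $\Lambda$ is
removed. In the limiting wavefunctions every pair of particles has two
centers, at which a boundary condition independent of $N$ holds. The
limit exists although the theory has no ground state. We find the exact
leading divergence of the lowest energy, which is linear in $\Lambda$,
and show that the limiting spectrum is the whole real line. The
fermionic model is also renormalizable in every sector, and its energy
is bounded below in each.
\end{quote}

\newpage

Field theories on noncommutative space describe D-branes in a constant
two form background\cite{sw}, and their quanta behave as dipoles whose
length grows with the momentum\cite{bs}. Their renormalization is
obstructed by UV/IR mixing\cite{mrs}, which the well known all order
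proofs for scalar fields avoid by changing the propagator\cite{gw,gmrt}.
Gomis, Landsteiner and Lopez\cite{gll} suggested the nonrelativistic
quartic theory as a model in which the question might be studied to all
orders. Bak, Kim, Soh and Yee\cite{bak} solved its two particle sector,
obtaining the exact amplitude, the beta function and wavefunctions with
two centers. They expected the other sectors to be renormalizable as
well, but left this open. Their later paper\cite{bak2} solves the two
particle problem for fermions. We know of no treatment of three or more
particles in these models.

Here we settle the question for every particle number $N$. We first show
that each order of perturbation theory is finite. We then prove that the
cut-off Hamiltonians converge to a self-adjoint operator, describe its
wavefunctions, and show that the $N\!\to\!N$ scattering matrix converges.
Hence the beta function of Ref.~\cite{bak} is exact in the whole theory.
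We also determine the spectrum, which turns out to be unbounded below.

The last fact is the main difficulty. On the ordinary plane the $N$ body
contact Hamiltonian was constructed by Dell'Antonio, Figari and
Teta\cite{dft} and by Dimock and Rajeev\cite{dr}; see
Refs.~\cite{gh,fs} for norm convergence and for the large $N$ energy.
From these works we take the splitting into bubble and exchange terms,
the $L^2$ bound on the exchange terms, and the form of the domain. Their
constructions invert an operator at an energy below the spectrum, and no
such energy exists here. Nor does finiteness of the loop integrals decide
the matter. For bosons with a contact interaction in three dimensions,
where the energy is also unbounded below, the three body problem needs a
new parameter\cite{mf}. We replace the lower bound by a bound on the time
evolution, Eq.~(\ref{growth}). Its proof uses the idea of Faris and
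Lavine\cite{fl} of adding to the Hamiltonian a term that makes it
positive and has a controllable commutator. The term we need depends on
the total momenta of the pairs, and it can be controlled because $1/P$ is
locally integrable in two dimensions.

The model is defined by the normal ordered Hamiltonian
\begin{equation}
\int d^2x\left(-\frac12\psi^\dagger\nabla^2\psi
+\frac{v_0}{4}\,\psi^\dagger*\psi^\dagger*\psi*\psi\right),
\end{equation}
where $*$ is the Moyal product with $\theta^{ij}=\theta\epsilon^{ij}$ and
$\theta>0$. We write $k\wedge k'=\frac\theta2\epsilon^{ij}k_ik'_j$ and
$\tilde P^i=\epsilon^{ij}P_j$. Fix $N\ge2$. For each of the
$n=N(N-1)/2$ pairs $\sigma=(ij)$, let
\begin{equation}
\bP_\sigma=\bp_i+\bp_j,\qquad \bq_\sigma=\tfrac12(\bp_i-\bp_j),\qquad
w_\sigma=\cos(q_\sigma\wedge P_\sigma).
\end{equation}
Let $s_\sigma\in\mathbb R^{2N-2}$ stand for $\bP_\sigma$ together with
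the momenta of the other $N-2$ particles. With the cut-off on relative
momenta used in Ref.~\cite{bak}, the $N$ particle Hamiltonian is
\begin{equation}
H_\Lambda=H_0-g\sum_\sigma B_{\Lambda\sigma}^\dagger B_{\Lambda\sigma},
\qquad
(B_{\Lambda\sigma}\phi)(s_\sigma)=\int_{q_\sigma<\Lambda}d^2q_\sigma\,
w_\sigma\,\phi ,
\label{ham}
\end{equation}
where $H_0=\sum_i p_i^2/2$ and $g=-v_0/8\pi^2$. We collect the
$B_{\Lambda\sigma}$ into one operator $B_\Lambda$. Its values are
$n$-tuples $\xi=(\xi_\sigma)$ of functions of $s_\sigma$, which we call
charges. The same operator without the cut-off is denoted by $B$. Since
$H_\Lambda$ commutes with permutations, we may work on all of
$L^2(\mathbb R^{2N})$ and restrict to symmetric functions when needed.

The only renormalization we make is the two body one,
$1/v(\mu)=1/v_0+\frac1{8\pi}\ln(\Lambda/\mu)$. Equivalently,
\begin{equation}
\frac1g=\pi\ln\frac\Lambda m,\qquad m=\mu\,e^{8\pi/v(\mu)} .
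\label{run}
\end{equation}
Constants denoted by $C$ may depend on $N$ and on the fixed parameters,
but never on $\Lambda$.

\head{Perturbation Theory}

Let $\lambda>0$ and $G=(H_0+\lambda)^{-1}$. Write
$H_0+\lambda=q_\sigma^2+\kappa_\sigma^2$, so that $\kappa_\sigma$ depends
on $s_\sigma$ alone. We separate the terms diagonal in the pair index
from the rest,
\begin{equation}
\frac1g-B_\Lambda GB_\Lambda^\dagger=D_\Lambda-X_\Lambda,\qquad
(X_\Lambda\xi)_\sigma=\sum_{\tau\ne\sigma}
B_{\Lambda\sigma}GB_{\Lambda\tau}^\dagger\,\xi_\tau .
\label{split}
\end{equation}

The diagonal part contains the bubble diagram. It multiplies $\xi_\sigma$
by $d_\Lambda(\kappa_\sigma,P_\sigma)$, where
\begin{align}
d_\Lambda(\kappa,P)&=\frac1g-\int_{q<\Lambda}d^2q\,
\frac{\cos^2(q\wedge P)}{q^2+\kappa^2}\nonumber\\
&=-\frac\pi2\ln\Big(\frac{m^2}{\Lambda^2}+\frac{m^2}{\kappa^2}\Big)
-\pi\int_0^\Lambda\frac{q\,J_0(\theta Pq)}{q^2+\kappa^2}\,dq .
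\label{dlam}
\end{align}
For $P\neq0$ this tends to
\begin{equation}
d(\kappa,P)=\pi\left[\ln(\kappa/m)-K_0(\theta P\kappa)\right],
\label{d}
\end{equation}
and we call the corresponding multiplication operator $D$. The quantity
$-d(-ik,P)/8\pi^2$ is the denominator of the two body amplitude of
Ref.~\cite{bak}. Define the effective cut-off of the nonplanar loop,
\begin{equation}
\Lambda_P=\min\Big(\Lambda,\frac1{\theta P}\Big).
\end{equation}
Split the last integral in (\ref{dlam}) at $q=\Lambda_P$ and use
$|J_0(x)|\le\min(1,x^{-1/2})$. This gives
\begin{equation}
\pi\int_0^\Lambda\frac{q\,|J_0(\theta Pq)|}{q^2+\kappa^2}\,dq
\le\frac\pi2\ln\Big(1+\frac{\Lambda_P^2}{\kappa^2}\Big)+2\pi ,
\label{np}
\end{equation}
and therefore, since $\Lambda_P\le\Lambda$,
\begin{equation}
d_\Lambda(\kappa,P)\ge-\frac\pi2\ln\left[m^2\Big(\frac1{\Lambda^2}
+\frac2{\kappa^2}+\frac{\Lambda_P^2}{\kappa^4}\Big)\right]-2\pi .
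\label{dlow}
\end{equation}

Next consider the exchange part. Its kernel is bounded in modulus by that
of the operator $\bar X$ obtained by dropping the cosines and the
cut-offs. Let $L^{p,\alpha}$ be the space of charges with
$\kappa_\sigma^\alpha\xi_\sigma\in L^p$ for all $\sigma$. We claim that
$\bar X$ is bounded on $L^{p,\alpha}$ for $2\le p\le4$ and
$0\le\alpha\le\frac12$.

For $\sigma\ne\tau$ there are linear coordinates $(\bu,\bu',\zeta)$ in
which $s_\sigma$ is equivalent to $(\bu,\zeta)$ and $s_\tau$ to
$(\bu',\zeta)$, all Jacobians being one. For disjoint pairs take
$\bu=\bq_\tau$ and $\bu'=\bq_\sigma$. For $\sigma=(12)$ and $\tau=(23)$
take $\bu=\bp_3$, $\bu'=\bp_1$ and
$\zeta=(\bp_1+\bp_2+\bp_3,\bp_4,\dots)$. In both cases
$H_0\ge(u^2+u'^2)/2$ and $\kappa_\tau^2\ge u'^2/2$, so
\begin{equation}
\frac{\kappa_\sigma^\alpha\,\kappa_\tau^{-\alpha}}{H_0+\lambda}
\le 2\,(u^2+u'^2)^{-1+\alpha/2}\,u'^{-\alpha}.
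\end{equation}
A kernel $k(x,x')\ge0$ that is homogeneous of degree $-1$ has norm at
most $\int_0^\infty k(1,x)x^{-1/p}dx$ on $L^p(0,\infty)$\cite{hlp}. Apply
this at fixed $\zeta$, after averaging over angles, with $x=u^2$ and
$x'=u'^2$. The norm of the $(\sigma,\tau)$ entry of $\bar X$ is then at
most
\[
2\pi\int_0^\infty(1+x)^{-1+\alpha/2}\,x^{-\alpha/2-1/p}\,dx<\infty ,
\]
which proves the claim. For $p=2$ and $\alpha=0$ this number is $2\pi^2$,
so that on $L^2$
\begin{equation}
\|X_\Lambda\|\le b\equiv2\pi^2n .
\label{xb}
\end{equation}
The bound (\ref{xb}) remains true if $G$ is replaced by any function of
the momenta between $0$ and $1/H_0$. By dominated convergence,
$X_\Lambda$ tends strongly to a bounded self-adjoint operator $X$. Also
$B_\Lambda G\to BG$ in norm, because $(q^2+\lambda)^{-2}$ is integrable.

The sum of all $N\!\to\!N$ diagrams at energy $-\lambda$ is
\[
(H_\Lambda+\lambda)^{-1}
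=G+GB_\Lambda^\dagger(D_\Lambda-X_\Lambda)^{-1}B_\Lambda G .
\]
Here $D_\Lambda=D_\Lambda^0-8\pi^2/v(\mu)$, where $D^0_\Lambda$ is given
by (\ref{dlam}) with $m$ replaced by $\mu$. The expansion in the
renormalized coupling is therefore
\begin{equation}
(H_\Lambda+\lambda)^{-1}=G-\sum_{k\ge0}
\Big(\frac{v(\mu)}{8\pi^2}\Big)^{k+1}
GB_\Lambda^\dagger\,(D^0_\Lambda-X_\Lambda)^k\,B_\Lambda G .
\label{series}
\end{equation}
Take a matrix element of the term with a given $k\ge1$ between bounded
functions of compact support. For $\Lambda\ge\mu$, Eqs.~(\ref{dlam}) and
(\ref{np}) give
\begin{equation}
|D^0_\Lambda|\le h\equiv
C\left[1+|\ln(\kappa/\mu)|+\ln(1+\mu/P)\right],
\label{major}
\end{equation}
which displays both the UV and the IR logarithms. The function
$h\,\kappa^{-1/(2k)}$ belongs to $L^{4kN}(\mathbb R^{2N-2})$. By
H\"older's inequality, multiplication by $h$ maps $L^{p,\alpha}$ to the
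space with $\alpha$ lowered by $1/(2k)$ and $1/p$ raised by $1/(4kN)$.
Starting from $L^{4,1/2}$, we may apply $h$ up to $k$ times without
leaving the range in which $\bar X$ is bounded. The integrand of the
matrix element thus has an integrable majorant independent of $\Lambda$,
and it converges pointwise almost everywhere.

We conclude that {\it for every $N$, every order of (\ref{series}) has a
finite limit between such test functions as $\Lambda\to\infty$, given by
absolutely convergent integrals.}

\head{$N$ Particle Schr\"odinger Equation}

We now fix $m$ and treat the coupling exactly. The function (\ref{d})
tends to $-\infty$ as $P\to0$ and is positive for large $P$. So $D$ has
zeros for every $\lambda$, and $D-X$ cannot be inverted by treating $X$
as a small perturbation. The trouble comes from pairs of small total
momentum, and we begin by showing that a penalty on such pairs restores
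stability. Put
\begin{equation}
a=2m\,e^{2+(b+1)/\pi},\qquad y(P)=\max(a\Lambda_P-\nu,\,0),\qquad
Y=\sum_\sigma y(P_\sigma),
\end{equation}
where $\Lambda\ge a$, and $\nu\ge a^2$ is a parameter to be chosen later.
At finite $\Lambda$ the operator $Y$ is bounded.

The function $T=H_0+Y+\nu$ is at least $q_\sigma^2+\kappa^2$ with
$\kappa^2=\max(\nu,a\Lambda_{P_\sigma})$. For this $\kappa$ the square
bracket in (\ref{dlow}) is at most $4m^2/a^2$, so $d_\Lambda\ge b+1$.
Together with (\ref{xb}) this gives
$B_\Lambda T^{-1}B_\Lambda^\dagger\le1/g-1$, or equivalently
$T\ge\frac g{1-g}B_\Lambda^\dagger B_\Lambda$. Since $0<g<1$, we have
$\frac g{1-g}-g\ge g^2$, and hence
\begin{equation}
F\equiv H_\Lambda+2Y+\nu\ \ge\ g^2B_\Lambda^\dagger B_\Lambda+Y .
\label{stab}
\end{equation}

Let $\phi_t=e^{-itH_\Lambda}f$, and call $\xi_t=gB_\Lambda\phi_t$ its
charge. We assume that
\begin{equation}
\|f\|_*^2\equiv\Big\la f,\Big(1+H_0+\sum_\sigma P_\sigma^{-1}\Big)f\Big\ra
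<\infty ,
\end{equation}
which holds for every bounded $f$ of compact support. By (\ref{stab}),
$\|\xi_t\|^2+\la Y\ra_t\le\la F\ra_t$. Since the energy is conserved,
$\frac d{dt}\la F\ra_t=2\frac d{dt}\la Y\ra_t$.

The function $y_\tau=y(P_\tau)$ commutes with $H_0$. It also commutes
with $B_{\Lambda\sigma}^\dagger B_{\Lambda\sigma}$ unless $\sigma$ and
$\tau$ share exactly one particle, which we write as $\sigma\sim\tau$. In
that case $\bP_\tau=\pm\bq_\sigma+{\rm const}$ at fixed $s_\sigma$, and
the Schwarz inequality gives
\begin{equation}
\|B_{\Lambda\sigma}\,y_\tau\phi\|^2\le I\,\la\phi,y_\tau\phi\ra,\qquad
I=\int d^2P\,y(P)\le\frac{\pi a^2}{\theta^2\nu}.
\end{equation}
This is where the integrability of $1/P$ enters. Each pair overlaps
$2(N-2)$ others, so
\begin{equation}
\Big|\frac d{dt}\la F\ra_t\Big|
\le4\sum_{\sigma\sim\tau}
|\la\xi_{t\sigma},B_{\Lambda\sigma}\,y_\tau\phi_t\ra|
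\le2\sqrt I\sum_{\sigma\sim\tau}
\big(\|\xi_{t\sigma}\|^2+\la y_\tau\ra_t\big)
\le4(N-2)\sqrt I\,\la F\ra_t .
\end{equation}

The growth rate decreases with $\nu$, while $\phi_t$ does not depend on
$\nu$ at all. For a given final time $t$ we may therefore choose
$\nu=a^2[1+16\pi(N-2)^2t^2/\theta^2]$, and Gronwall's inequality yields
$\la F\ra_t\le e\la F\ra_0$. The interaction is negative, so
$\la F\ra_0\le\la f,(H_0+2Y+\nu)f\ra$. Using
$y(P)\le a/\theta P$ and $a\Lambda_P\le y(P)+\nu$, we arrive at
\begin{equation}
\|\xi_t\|^2+\sum_\sigma\la\Lambda_{P_\sigma}\ra_t
\le C\,(1+t^2)\,\|f\|_*^2
\qquad\text{for all $t$ and all }\Lambda\ge a .
\label{growth}
\end{equation}

We can now define the renormalized Hamiltonian. Fix $\lambda>0$. Let
$\cD$ be the set of wavefunctions
\begin{equation}
\phi=\chi+GB^\dagger\xi\qquad\text{with}\qquad(D-X)\,\xi=B\chi ,
\label{dom}
\end{equation}
where $\chi$ is in the domain of $H_0$, $\xi$ is square integrable, and
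$GB^\dagger$ means $(BG)^\dagger$. On $\cD$ we set
\begin{equation}
(H+\lambda)\phi=(H_0+\lambda)\chi .
\label{act}
\end{equation}

The meaning of (\ref{dom}) is seen by a unitary Fourier transform from
$\bq_\sigma$ to the relative position $\br$ of any one pair. With
$\br_\pm=\pm\frac12\theta\tilde\bP_\sigma$, one finds
\begin{equation}
\phi(\br,s_\sigma)=\frac12\Big[K_0(\kappa_\sigma|\br-\br_+|)
+K_0(\kappa_\sigma|\br-\br_-|)\Big]\xi_\sigma(s_\sigma)
+\phi^{\rm reg}(\br,s_\sigma).
\label{two}
\end{equation}
The last term is the transform of
$\chi+\sum_{\tau\ne\sigma}GB_\tau^\dagger\xi_\tau$. By the bound on
$\bar X$, this function is integrable in $\bq_\sigma$ for almost every
$s_\sigma$, so $\phi^{\rm reg}$ is continuous in $\br$. In particular
$\phi$ determines $\xi$ through its singularities, and (\ref{act}) is
unambiguous.

The condition in (\ref{dom}) reads
$d(\kappa_\sigma,P_\sigma)\xi_\sigma
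=\pi[\phi^{\rm reg}(\br_+)+\phi^{\rm reg}(\br_-)]$, and for bosons the
two values on the right are equal. Insert (\ref{d}) and
$K_0(x)=-\ln(e^\gamma x/2)+o(1)$, where $\gamma$ is Euler's constant. The
terms $K_0(\theta P_\sigma\kappa_\sigma)$ and $\ln\kappa_\sigma$ then
cancel in (\ref{two}), leaving
\begin{equation}
\phi(\br,s_\sigma)=-\frac12\,\xi_\sigma(s_\sigma)\,
\ln\frac{e^\gamma m\,|\br-\br_\pm|}2+o(1)\qquad(\br\to\br_\pm).
\label{bc}
\end{equation}
Thus {\it every pair has the two centers found in Ref.~\cite{bak},
whatever the other particles do.} At each center the wavefunction obeys
the contact boundary condition of the ordinary plane, with a scale $m$
that does not depend on $N$, $\theta$ or the momenta.

It remains to show that (\ref{dom}) and (\ref{act}) fix the dynamics
completely, and that this dynamics is the limit of the cut-off one. For
$\phi,\phi'\in\cD$,
\begin{equation}
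\la\phi',(H+\lambda)\phi\ra
=\la\chi',(H_0+\lambda)\chi\ra+\la\xi',(D-X)\xi\ra ,
\label{form}
\end{equation}
so $H$ is symmetric. Let $\omega={\rm Im}\,z\ne0$, $\|f\|_*<\infty$,
$\phi_\Lambda=(H_\Lambda-z)^{-1}f$ and
$\xi_\Lambda=gB_\Lambda\phi_\Lambda$. The resolvent is the Laplace
transform of the time evolution, so (\ref{growth}) gives
\begin{equation}
\|\phi_\Lambda\|\le|\omega|^{-1}\|f\|,\qquad
\|\xi_\Lambda\|\le C\,(|\omega|^{-1}+|\omega|^{-2})\,\|f\|_* .
\label{apriori}
\end{equation}
With $\chi_\Lambda=G[f+(z+\lambda)\phi_\Lambda]$, the cut-off
Schr\"odinger equation implies
\begin{equation}
\phi_\Lambda=\chi_\Lambda+GB_\Lambda^\dagger\xi_\Lambda,\qquad
(D_\Lambda-X_\Lambda)\,\xi_\Lambda=B_\Lambda\chi_\Lambda .
\label{cutdom}
\end{equation}

By (\ref{apriori}), any sequence $\Lambda\to\infty$ has a subsequence on
which $\phi_\Lambda$ and $\xi_\Lambda$ have weak limits $\phi$ and $\xi$,
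obeying the same bounds. Test the second equation of (\ref{cutdom})
against a bounded charge $\eta$ of compact support. We have
$X_\Lambda\eta\to X\eta$, and $D_\Lambda\eta\to D\eta$ in $L^2$ by
(\ref{major}). Since also $B_\Lambda G\to BG$ in norm, both equations
pass to the limit. Hence $\phi\in\cD$ and $(H-z)\phi=f$. So the range of
$H-z$ is dense for every nonreal $z$.

The domain $\cD$ is dense as well. Take $f$ smooth of compact support and
$z=i\omega$ with $\omega\to\infty$. Uniformly in $\Lambda$,
\[
\|f\|^2+i\omega\la f,\phi_\Lambda\ra
=\la H_0f,\phi_\Lambda\ra-\la B_\Lambda f,\xi_\Lambda\ra=O(1/\omega).
\]
As $\|\omega\phi\|\le\|f\|$, it follows that
$\|f+i\omega\phi\|^2=O(1/\omega)$, and $-i\omega\phi\in\cD$ approaches
$f$.

A densely defined symmetric operator for which $H\pm i$ have dense ranges
is essentially self-adjoint. We denote its closure again by $H$. The weak
limit above equals $(H-z)^{-1}f$ on every subsequence, so the resolvents
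converge weakly. They then converge strongly, because the resolvent $R$
of a self-adjoint operator satisfies
$\|Rf\|^2={\rm Im}\la f,Rf\ra/\omega$. Strong resolvent convergence
implies strong convergence of the unitary groups, uniformly on bounded
time intervals\cite{kato}.

We have proved our main result. {\it For every $N$, $\theta>0$ and $m>0$,
the operator defined by (\ref{dom}) and (\ref{act}) is essentially
self-adjoint, and for every square integrable $f$}
\begin{equation}
\lim_{\Lambda\to\infty}\big\|e^{-itH_\Lambda}f-e^{-itH}f\big\|=0 ,
\label{main}
\end{equation}
{\it uniformly for bounded $t$.} In particular $H$ does not depend on
$\lambda$, and no three body or higher parameter is needed. Field
operators smeared with $L^2$ functions are bounded between neighboring
sectors, so all their vacuum Green functions converge too. The running
(\ref{run}), that is $\beta(v)=v^2/8\pi$, is exact in the full theory.

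The bound (\ref{growth}) survives the limit. It remains true if the
cut-off inside $\Lambda_{P_\sigma}$ is lowered to a fixed $\Lambda'$.
Sending first $\Lambda$ and then $\Lambda'$ to infinity gives
$\sum_\sigma\la P_\sigma^{-1}\ra_t\le C(1+t^2)\|f\|_*^2$. For a
normalized state, the probability that some pair has $P_\sigma<\delta$ at
time $t$ is therefore at most $C\delta(1+t^2)\|f\|_*^2$.

\head{Bound States and Scattering}

A pair of total momentum $P$ has one bound state\cite{bak}, whose binding
energy $\epsilon_B(P)$ solves $d(\sqrt{\epsilon_B},P)=0$. It tends to
$m^2$ for large $P$, while\footnote{The small $P$ formula printed in
Ref.~\cite{bak} has the power $P^{-1/2}$. The eigenvalue equation given
there leads to $P^{-1}$, as dimensional analysis also requires.}
\begin{equation}
\epsilon_B(P)\simeq\frac{2e^{-\gamma}m}{\theta P}\qquad(P\to0).
\end{equation}
The energy of a bound pair and $N-2$ free particles,
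\[
\cE(s_{12})=\tfrac14P_{12}^2-\epsilon_B(P_{12})+\tfrac12\sum_{l\ge3}p_l^2 ,
\]
is thus a continuous function on $P_{12}\ne0$ that takes every real
value. Let us show that all these values belong to the spectrum of $H$.

Given a real $E$ and $\delta>0$, choose a bounded $\eta(s_{12})\ne0$ with
compact support in the region $P_{12}\ne0$, $|\cE-E|<\delta$. Put
$\Psi=w_{12}\,\eta/(q_{12}^2+\epsilon_B)$. Then
$\Psi=\chi'+GB_{12}^\dagger\eta$ with $\chi'=G(\cE+\lambda)\Psi$, and
\[
B_{12}\chi'=d(\kappa_{12},P_{12})\,\eta,\qquad
B_\tau\chi'=B_\tau\Psi-X_{\tau,12}\,\eta\quad(\tau\ne(12)).
\]
The integral $B_\tau\Psi$ converges absolutely and has an $L^2$ majorant,
because $|\Psi|\le CG|\eta|$. Combining these relations with (\ref{dom})
and (\ref{act}), we find for $\phi\in\cD$
\begin{equation}
\la\Psi,H\phi\ra=\la\cE\Psi,\phi\ra
-\sum_{\tau\ne(12)}\la B_\tau\Psi,\xi_\tau\ra .
\label{cluster}
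\end{equation}

Now move the other particles away with
$U_R=\exp(iR\sum_{l\ge3}l\,{\bf e}\cdot\bp_l)$, where ${\bf e}$ is a unit
vector. This only changes $\eta$ by a phase. Let $\cS$ be the projection
on symmetric functions. As $R\to\infty$, the Riemann--Lebesgue lemma and
dominated convergence give $\|B_\tau U_R\Psi\|\to0$ for $\tau\ne(12)$.
They also give $\la U_Rf',\cS U_Rf\ra\to\frac2{N!}\la f',f\ra$ whenever
$f$ and $f'$ are symmetric in particles 1 and 2.

Take such an $f$ with $\|f\|_*<\infty$, and apply (\ref{cluster}) to
$U_R\Psi$ and $\phi=(H-E-i)^{-1}\cS U_Rf$. The charge of $\phi$ is
bounded uniformly in $R$ by (\ref{apriori}), so the last term disappears
in the limit. If $\rho$ is the norm of $(H-E-i)^{-1}$ on symmetric
functions, we obtain
\[
|\la\Psi,f\ra|\le\rho\,\sqrt{1+\delta^2}\;\|\Psi\|\,\|f\| .
\]
Letting $f\to\Psi$ and then $\delta\to0$ gives $\rho\ge1$, which means
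that $E$ is in the spectrum. Hence {\it for $N\ge2$ bosons the spectrum
of $H$ is the whole real line, at every value of $m$.} On the ordinary
plane, by contrast, each sector is bounded below\cite{dft}.

We can also find how fast the bottom $E_N(\Lambda)$ of the bosonic
spectrum of $H_\Lambda$ falls. Since $w_\sigma^2\le1$, with equality at
$P_\sigma=0$,
\begin{equation}
E_2(\Lambda)=-\varepsilon(g),\qquad
\varepsilon(g)=\frac{\Lambda^2}{e^{1/(\pi g)}-1}
=\frac{m\Lambda}{1-m/\Lambda}.
\end{equation}
Placing $\lfloor N/2\rfloor$ such pairs far apart as above, with one more
particle almost at rest if $N$ is odd, gives
$E_N\le-\lfloor N/2\rfloor\varepsilon(g)$.

For a lower bound put $\ell=\ln(\Lambda/m)$ and $1/g'=1/g-2b^2/\ell$, and
now take $\lambda=\lfloor N/2\rfloor\varepsilon(g')\ge m\Lambda$. By
(\ref{split}), $H_\Lambda\ge-\lambda$ is equivalent to
$D_\Lambda-X_\Lambda\ge0$. Call a pair slow if $P_\sigma<m$, and let
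$\Pi$ project each $\xi_\sigma$ on that region. For large $\Lambda$,
(\ref{dlow}) and (\ref{xb}) show that the block of $D_\Lambda-X_\Lambda$
on the range of $1-\Pi$ is at least $\frac\pi2\ell-C\ge\ell$. The mixed
blocks have norm at most $b$. It is therefore enough that the remaining
block be at least $b^2/\ell$, that is,
\begin{equation}
\|\Pi B_\Lambda G^{1/2}\|^2\le\frac1g-\frac{b^2}\ell .
\label{need}
\end{equation}

Let $1_\sigma$ be the characteristic function of the momenta for which
$\sigma$ is slow and no $\tau\sim\sigma$ is slow. Put
$B'_\sigma=B_{\Lambda\sigma}1_\sigma$. The second condition removes from
the $\bq_\sigma$ integral an area of at most $2(N-2)\pi m^2$, so
$\|(\Pi B_\Lambda-B')G^{1/2}\|^2\le C/\Lambda$.

The operator $H_0-g'B'^\dagger B'$ conserves the set of slow pairs.
Indeed $B'^\dagger_\sigma B'_\sigma$ changes only the $\bP_\tau$ with
$\tau\sim\sigma$, and these pairs are slow neither before nor after. When
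the set of slow pairs is fixed, only its members that overlap no other
member interact. They are disjoint, so there are at most
$\lfloor N/2\rfloor$ of them, and each has energy at least
$-\varepsilon(g')$. Hence $H_0-g'B'^\dagger B'\ge-\lambda$, or
$\|B'G^{1/2}\|^2\le1/g'$. The left side of (\ref{need}) is then at most
$1/g'+O(\sqrt{\ell/\Lambda})$, which proves (\ref{need}) for large
$\Lambda$. Altogether, {\it at fixed $N$, $\theta$ and $m$,}
\begin{equation}
E_N(\Lambda)=-\Big\lfloor\frac N2\Big\rfloor\,m\Lambda
\left[1+O\Big(\frac1{\ln(\Lambda/m)}\Big)\right].
\label{energy}
\end{equation}
The leading divergence is entirely that of separate pairs, and its
coefficient does not depend on $\theta$.

Finally we consider scattering, for which the polynomial growth in
(\ref{growth}) is just what Cook's method\cite{kato} requires. Let $f$ be
smooth, with compact support away from all the planes $\bq_\sigma=0$.
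Such functions are dense. Put $f_t=e^{-itH_0}f$. Then
$\|f_t\|_*=\|f\|_*$, and $B_\Lambda f_t=Bf_t$ for large $\Lambda$. Three
integrations by parts in $\bq_\sigma$ give $\|Bf_t\|\le C(1+|t|)^{-3}$.

Let $\Omega_\Lambda(t)=e^{itH_\Lambda}e^{-itH_0}$. For $0<t_1<t$,
Eq.~(\ref{growth}) applied to the initial state $f_{t_1}$ gives
\[
\Big|\frac d{dt}\la\Omega_\Lambda(t_1)f,\Omega_\Lambda(t)f\ra\Big|
=\big|\la gB_\Lambda e^{-i(t-t_1)H_\Lambda}f_{t_1},\,Bf_t\ra\big|
\le\frac C{(1+t)^2}.
\]
Integrating and using unitarity, we obtain
\begin{equation}
\|\Omega_\Lambda(t_2)f-\Omega_\Lambda(t_1)f\|^2\le\frac C{1+t_1}
\qquad(t_2>t_1>0),
\end{equation}
and likewise for negative times. This bound is uniform in $\Lambda$, so
by (\ref{main}) the limits $t\to\pm\infty$ and $\Lambda\to\infty$ exist
and commute. Therefore {\it the wave operators
$\Omega^\pm=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist and are the
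strong limits of the cut-off ones, and every $N\!\to\!N$ scattering
matrix element between wave packets converges:}
\begin{equation}
\lim_{\Lambda\to\infty}\la\Omega^+_\Lambda f',\Omega^-_\Lambda f\ra
=\la\Omega^+f',\Omega^-f\ra .
\label{smatrix}
\end{equation}

\medskip
To summarize, one two body subtraction defines the theory in all sectors.
UV/IR mixing removes the ground state, but the deeply bound pairs are
reached too slowly to spoil the dynamics or the scattering matrix.

The same proofs cover the fermion model of Ref.~\cite{bak2}, which is
(\ref{ham}) on antisymmetric functions with
$w_\sigma=\sin(q_\sigma\wedge P_\sigma)$. The nonplanar terms in
(\ref{dlam}) and (\ref{d}) change sign. Our convergence proofs used only
the smoothness of $w_\sigma$, the bound $|w_\sigma|\le1$ and the absolute
bound (\ref{np}). So the finiteness of (\ref{series}) and the limits
(\ref{main}) and (\ref{smatrix}) hold for any number of fermions. Now,
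however, $d\ge\pi\ln(\sqrt\lambda/m)$, and (\ref{form}) is nonnegative
for $\lambda=m^2e^{2b/\pi}$. Thus for fermions
$H\ge-m^2e^{2\pi N(N-1)}$, uniformly in $\theta$.

One may also add the other normal ordered quartic vertex,
$\psi^\dagger*\psi*\psi^\dagger*\psi$, which arises in the
nonrelativistic limit of the real scalar theory\cite{gll}. In the
relative momenta of a pair its kernel is proportional to
$e^{2iq'\wedge q}$, which is $2\pi/\theta$ times a unitary Fourier
transform. This vertex is therefore bounded in each sector, and its
cut-off version converges strongly. The Dyson series then extends
(\ref{main}) to the theory with both vertices, with no renormalization of
the second coupling.

Several questions remain. We have treated scattering only between states
of $N$ unbound particles. Channels with bound clusters, and asymptotic
completeness, require further work. Our constants grow rapidly with $N$,
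so nothing is claimed at finite density, and it would be interesting to
know whether the fermion energy has a lower bound linear in $N$. It is
also natural to ask whether a bound like (\ref{growth}) survives the
coupling to a Chern--Simons field.

\begin{thebibliography}{99}
\bibitem{sw} N. Seiberg and E. Witten, JHEP {\bf 9909} (1999) 032,
hep-th/9908142.
\bibitem{bs} D. Bigatti and L. Susskind, hep-th/9908056.
\bibitem{mrs} S. Minwalla, M. Van Raamsdonk and N. Seiberg,
hep-th/9912072.
\bibitem{gw} H. Grosse and R. Wulkenhaar, Commun. Math. Phys. {\bf 256}
(2005) 305.
\bibitem{gmrt} R. Gurau, J. Magnen, V. Rivasseau and A. Tanasa, Commun.
Math. Phys. {\bf 287} (2009) 275.
\bibitem{gll} J. Gomis, K. Landsteiner and E. Lopez, {\it
Non-relativistic non-commutative field theory and UV/IR mixing},
hep-th/0004115.
\bibitem{bak} D. Bak, S. K. Kim, K.-S. Soh and J. H. Yee, {\it Exact
wavefunctions in a noncommutative field theory}, hep-th/0005253.
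\bibitem{bak2} D. Bak, S. K. Kim, K.-S. Soh and J. H. Yee, {\it
Noncommutative field theories and smooth commutative limits},
hep-th/0006087.
\bibitem{dft} G. F. Dell'Antonio, R. Figari and A. Teta, Ann. Inst. H.
Poincar\'e Phys. Th\'eor. {\bf 60} (1994) 253.
\bibitem{dr} J. Dimock and S. G. Rajeev, J. Phys. {\bf A37} (2004) 9157,
math-ph/0403006.
\bibitem{gh} M. Griesemer and M. Hofacker, Ann. Henri Poincar\'e {\bf 23}
(2022) 2769, arXiv:2103.06834.
\bibitem{fs} R. L. Frank and R. Seiringer, {\it Large particle number
asymptotics for point-interacting bosons in the plane}, arXiv:2611.06669.
\bibitem{mf} R. A. Minlos and L. D. Faddeev, Sov. Phys. JETP {\bf 14}
(1962) 1315.
\bibitem{fl} W. G. Faris and R. B. Lavine, Commun. Math. Phys. {\bf 35}
(1974) 39.
\bibitem{hlp} G. H. Hardy, J. E. Littlewood and G. P\'olya, {\it
Inequalities} (Cambridge University Press, 1952), Theorem 319.
\bibitem{kato} T. Kato, {\it Perturbation Theory for Linear Operators}
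(Springer, 1976), Theorem IX.2.16 and Section X.3.
\end{thebibliography}

\end{document}
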